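\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\teichm}{Teichm\"uller\ }
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\title[Infinitely many sums of Lyapunov exponents]{Infinitely many sums of Lyapunov exponents in varying strata of Abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

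\begin{document}

\begin{abstract}
We show that every non-hyperelliptic component of a stratum of Abelian differentials of sufficiently large genus, and every varying component of genus three or four, contains an equidistributing sequence of \teichm curves whose sums of Lyapunov exponents increase strictly to the sum for the component. In particular the sum takes infinitely many values, and its variation is not confined to a proper subvariety. The cause is a negative second-order term in the average of the sum over torus covers of large degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \teichm curve $C$ generated by an Abelian differential comes with a rational number $L(C)$, the sum of the non-negative Lyapunov exponents of the Hodge bundle along the \teichm geodesic flow. A connected component $\cH$ of a stratum $\Omega\cM_g(m_1,\dots,m_n)$ has such a number $L(\cH)$ as well. The component is \emph{non-varying} if $L(C)=L(\cH)$ for all $C$ in $\cH$, and \emph{varying} otherwise.

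It is now known which components are which. Hyperelliptic components are non-varying by Eskin, Kontsevich and Zorich \cite{EKZ}. Chen and M\"oller \cite{CM} decided the other components of genus at most five, except for three that were settled by Yu and Zuo \cite{YZ}. Recently Chen \cite{Ch} proved that every non-hyperelliptic component of genus at least six is varying.

For a varying component these results provide two values of $L$. The witnesses are individual square-tiled surfaces, torus covers of small degree, or canonical double covers, and they lie in proper invariant subvarieties. It thus remained possible that $L(C)=L(\cH)$ outside such a subvariety and that only finitely many values occur. The distribution of the values is one of the questions raised in \cite{CM}. Infinite families with computable, non-constant invariants are known in some special loci, such as cyclic torus covers \cite{Sch} and the gothic locus \cite{MT}. We prove the following.

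\begin{theorem}\label{thm:main}
There is a number $g_0$ such that every non-hyperelliptic component $\cH$ of a stratum of genus $g\ge g_0$ contains \teichm curves $C_1,C_2,\dots$, generated by square-tiled surfaces and equidistributing in $\cH$, with
$$L(C_1)<L(C_2)<\cdots\qquad\text{and}\qquad \lim_{k\to\infty}L(C_k)=L(\cH).$$
\end{theorem}

\begin{theorem}\label{thm:low}
The same conclusion holds for every varying component of genus three or four.
\end{theorem}

Hence, apart from finitely many components, \emph{the number of values of $L$ on the \teichm curves of a component is one or infinite}. In the second case the curves with $L(C)<L(\cH)$ are dense, so removing a proper subvariety does not make the component non-varying. The same holds for slopes and area Siegel--Veech constants, which are increasing functions of $L$ in a fixed stratum \cite[Section 4]{CM}.

Both theorems come from an asymptotic expansion. Let $L_\ve(\cH)$ be the average of $L$ over the \teichm curves generated by torus covers in $\cH$, a cover of degree $d$ being weighted by $e^{-\ve d}$. The precise definition is in Section~\ref{sec:curves}.

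\begin{theorem}\label{thm:alpha}
For every component $\cH$ there is a number $\alpha(\cH)$ such that
$$L_\ve(\cH)=L(\cH)+\alpha(\cH)\,\ve+O(\ve^2)\qquad(\ve\to0^+).$$
If $\cH$ is not hyperelliptic, then, with an absolute implied constant,
$$\alpha(\cH)=-\frac{1}{2(2g-2+n)}+O(g^{-2}).$$
\end{theorem}

The mean degree is asymptotic to $(2g-1+n)/\ve$. So in large genus, covers of degree about $d$ fall short of $L(\cH)$ by about $1/(2d)$ on average, whatever the signature.

We expect that $\alpha(\cH)<0$ for \emph{every} varying component, which would extend Theorem~\ref{thm:main} to all of them. We have not proved this for the finitely many varying components with $5\le g<g_0$. Our estimates are effective, but we have not computed $g_0$. For a connected stratum, Section~\ref{sec:second} reduces the sign of $\alpha$ to a finite algebraic calculation.

The strategy is as follows. A proper invariant subvariety either consists of hyperelliptic surfaces, which a suitable choice of branch points avoids, or has codimension at least two and changes $L_\ve$ only by $O(\ve^2)$. A negative $\alpha$ must therefore be caused by \teichm curves outside any given proper invariant subvariety. To find $\alpha$ we write the counting series as sums over graphs. The leading terms come from trees. The next terms come from graphs with one loop and from a non-local term, which we evaluate exactly.

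Averages over torus covers were related to the non-varying property in \cite{CMZ} and used to detect variation in \cite{Ch}. The graph expansion builds on the cumulant calculations of \cite{EO,CMZ,CMSZ}, and our leading terms recover formulas of \cite{CMSZ}. The dominance of a single large block in large genus is the mechanism behind Aggarwal's volume asymptotics \cite{Ag}. The new ingredients are the second-order term and its use against invariant subvarieties.

Section~\ref{sec:back} recalls the results we rely on. Section~\ref{sec:curves} shows that $\alpha<0$ implies the conclusion of Theorem~\ref{thm:main}, and Section~\ref{sec:second} gives exact formulas for $\alpha$. Theorems~\ref{thm:main} and~\ref{thm:alpha} are proved in Section~\ref{sec:large}, and Theorem~\ref{thm:low} in Section~\ref{sec:low}.

\section{Background on strata and torus covers}\label{sec:back}

\subsection{Sums of Lyapunov exponents}
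Throughout, $\mu=(m_1,\dots,m_n)$ is a partition of $2g-2$ and
$$\ell_i=m_i+1\ge2,\qquad S=\ell_1+\dots+\ell_n=2g-2+n.$$
The stratum has dimension $S+1$, and $2g-1\le S\le 4g-4$. By \cite{KZ}, a non-hyperelliptic component is obtained from the stratum by fixing the spin parity if all $m_i$ are even, and by removing the hyperelliptic component if $\mu=(2g-2)$ or $(g-1,g-1)$.

As in \cite{CM} we put $\kappa_\mu=\frac1{12}\sum(\ell_i-1/\ell_i)$ and $c=L-\kappa_\mu$. Always $0\le c\le L\le g$. By \cite[Theorems 1 and 4]{EKZ}, if $C$ is generated by a square-tiled surface $X$, then
\begin{equation}\label{eq:ekz}
c(C)=\text{the average over }\SL_2(\ZZ)\cdot X\text{ of}\quad\sum_{\text{horizontal cylinders}}\frac{\text{height}}{\text{width}}.
\end{equation}

\subsection{Invariant subvarieties}
An \emph{invariant subvariety} is a $\mathrm{GL}_2^+(\RR)$-orbit closure in a stratum. We use four facts.
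\begin{enumerate}
\item[(I1)] There are countably many invariant subvarieties. Each is locally a finite union of linear subspaces in period coordinates, and its area one locus carries a natural ergodic probability measure \cite{EM,EMM}.
\item[(I2)] Every sequence of invariant subvarieties of $\cH$ has a subsequence whose measures converge to the measure of an invariant subvariety containing all its members \cite[Theorem 2.3]{EMM}. In particular the family of these measures is tight.
\item[(I3)] The sum $L$ is the integral of a fixed bounded continuous function against this measure \cite{Ko,Fo}.
\item[(I4)] An invariant subvariety has dimension $2r+r'$, where $r\le g$ is its rank and $r'\le n-1$ \cite{AEM}. If $r=g$, it is a component of the stratum or consists of hyperelliptic surfaces \cite{MW}.
\end{enumerate}
Call a sequence of \teichm curves $C_k$ in $\cH$ \emph{generic} if each proper invariant subvariety contains only finitely many of its terms. By (I2) and (I3), a generic sequence equidistributes and satisfies $L(C_k)\to L(\cH)$.

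\subsection{Counting series}
Fix distinct points $x_1,\dots,x_n$ on $E=\CC/\ZZ[i]$. A \emph{cover of type $\mu$} is a connected cover $\pi\colon X\to E$ with one ramification point of index $\ell_i$ over each $x_i$ and no other ramification. We give $X$ the differential $\pi^*dz$. For a horizontal circle $\gamma$ avoiding the $x_i$, let $c_\gamma(\pi)$ be the sum of the reciprocal lengths of the components of $\pi^{-1}(\gamma)$. With $q=e^{-\ve}$, put
$$N_\cH=\sum_\pi\frac{q^{\deg\pi}}{|\Aut\pi|},\qquad W_\cH=\sum_\pi c_\gamma(\pi)\frac{q^{\deg\pi}}{|\Aut\pi|},$$
summing over the covers of type $\mu$ in $\cH$. These series do not depend on $(x_1,\dots,x_n,\gamma)$, since any two choices are isotopic. We write $N,W$ for the series of the full stratum. If all $m_i$ are even, $N^\pm,W^\pm$ denote the series of the even covers minus those of the odd covers.

Let $\la\,\cdot\,\ra$ be the expectation for the probability measure on partitions $\lambda$ proportional to $q^{|\lambda|}$, and let $\la f_1|\cdots|f_n\ra$ denote joint cumulants. Let $f_\ell(\lambda)$ be the central character of the class of $\ell$-cycles, and let $T(\lambda)$ be the sum of the inverse squares of the hook lengths. By \cite{EO} and \cite[Sections 6 and 13]{CMZ},
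\begin{equation}\label{eq:char}
N=\la f_{\ell_1}|\cdots|f_{\ell_n}\ra,\qquad W=\la T|f_{\ell_1}|\cdots|f_{\ell_n}\ra .
\end{equation}
Define $p_s(\lambda)$ by the Laurent expansion $\sum_{i\ge1}e^{u(\lambda_i-i+1/2)}=u^{-1}+\sum_{s\ge0}p_su^s/s!$, and give $p_s$ weight $s+1$. Write $\Res$ for the coefficient of $z^{-1}$, and put $R(z)=\log z-\sum_{s\ge0}p_sz^{-s-1}$ and
\begin{equation}\label{eq:h}
h_\ell=-\frac1\ell\Res e^{\ell R(z)}=\sum_{r\ge1}\frac{(-\ell)^{r-1}}{r!}\sum_{(s_1+1)+\dots+(s_r+1)=\ell+1}p_{s_1}\cdots p_{s_r}.
\end{equation}
Then $\ell f_\ell-h_\ell$ is a polynomial in the $p_s$ of weight less than $\ell+1$ \cite[Section 3]{IO}. Transposing $\lambda$ shows that its weight is in fact at most $\ell-1$.

For the signed series, let $\la\,\cdot\,\ra'$ be the normalized sum over strict partitions with weight $(-1)^{\mathrm{length}(\lambda)}q^{|\lambda|}$. Put $\bp_s=\sum\lambda_i^s-\frac12\zeta(-s)$ for odd $s>0$, and $\bp_{-1}=\sum\lambda_i^{-1}$. By \cite{EOP} and \cite[Section 2]{vIS},
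\begin{equation}\label{eq:spinchar}
N^\pm=2^{1-g}\la \mathbf f_{\ell_1}|\cdots|\mathbf f_{\ell_n}\ra',\qquad W^\pm=2^{1-g}\la\bp_{-1}|\mathbf f_{\ell_1}|\cdots|\mathbf f_{\ell_n}\ra'.
\end{equation}
Here $\ell\,\mathbf f_\ell$ equals $\mathbf h_\ell=\frac12h_\ell(0,2\bp_1,0,2\bp_3,\dots)$ plus a polynomial in the $\bp_s$ of weight at most $\ell-1$ \cite[Theorem 6.7]{CMSZ}.

\section{\teichm curves generated by torus covers}\label{sec:curves}

Choose the $x_i$ to be torsion points such that
\begin{equation}\label{eq:sidon}
x_i+x_j=x_k+x_l\quad\text{only if}\quad\{i,j\}=\{k,l\}.
\end{equation}
For example, take $x_i=2^i/p$ with $p$ a large prime. Let $\mathcal O$ be the finite $\SL_2(\ZZ)$-orbit of $(x_1,\dots,x_n)$. Let $\cX$ be the set of covers of type $\mu$ in $\cH$ branched over a tuple in $\mathcal O$. Each $\pi\in\cX$ is square-tiled after rescaling, so it generates a \teichm curve $C_\pi$. We define $L_\ve(\cH)$ as the average of $L(C_\pi)$ over $\cX$ with weights $q^{\deg\pi}/|\Aut\pi|$.

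\begin{lemma}\label{lem:average}
We have $L_\ve(\cH)=\kappa_\mu+W_\cH/N_\cH$.
\end{lemma}

\begin{proof}
The total weight of $\cX$ is $|\mathcal O|N_\cH$. The integral of $c_\gamma(\pi)$ over the height of $\gamma$ is the sum of height over width for the horizontal cylinders of $X$. The weighted total of these sums over $\cX$ is therefore $|\mathcal O|W_\cH$. The group $\SL_2(\ZZ)$ acts on $\cX$ preserving the weights, so we may apply \eqref{eq:ekz} to each orbit.
\end{proof}

\begin{lemma}\label{lem:count}
The covers in $\cX$ that lie in an invariant subvariety $\cM$ of dimension $e$ have total weight $O(\ve^{-e})$. The total weight of $\cX$ is bounded below by a positive multiple of $\ve^{-S-1}$.
\end{lemma}

\begin{proof}
A flat surface comes from boundedly many covers in $\cX$. For the first claim it thus suffices to show that $O(d^e)$ surfaces of area at most $d$ occur in $\cM$.

By (I2) there is a compact set $K$ of area one surfaces that has measure at least $2/3$ for every \teichm curve in $\cH$. Let $\mathcal F$ be a fundamental domain for $\SL_2(\RR)/\SL_2(\ZZ)$ of measure one, and let $\mathcal F_0\subset\mathcal F$ be compact of measure at least $2/3$. The measure of $C_\pi$ is the image of the product of the measure on $\mathcal F$ and the uniform measure on $\SL_2(\ZZ)\cdot X$. Hence at least a third of the surfaces in each orbit lie, after rescaling to area one, in the compact set $\mathcal F_0^{-1}K$.

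Cover this compact set by finitely many bounded period charts, in each of which $\cM$ lies in finitely many linear subspaces of dimension $e$. The surfaces to be counted have periods of size $O(\sqrt d)$ in a fixed lattice. So there are $O(d^e)$ of them.

For the second claim, note that the covers of type $\mu$ are the points of a translate of a full lattice in period coordinates, and count them in the cone over one chart.
\end{proof}

\begin{prop}\label{prop:criterion}
We have $L_\ve(\cH)\to L(\cH)$ as $\ve\to0^+$. If $\cH$ is not hyperelliptic and $L_\ve(\cH)=L(\cH)+\alpha\ve+O(\ve^2)$ with $\alpha<0$, then $\cH$ satisfies the conclusion of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Fix $\delta>0$. The curves with $|L(C)-L(\cH)|\ge\delta$ lie in finitely many proper invariant subvarieties, since otherwise (I1) would let us choose a generic sequence among them. By Lemma~\ref{lem:count} they carry a proportion $O(\ve)$ of the weight. This proves the first claim.

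If $\cH$ is not hyperelliptic, then no cover in $\cX$ is hyperelliptic. Indeed, a hyperelliptic involution $\iota$ negates $\pi^*dz$, so $\pi+\pi\circ\iota$ is constant. By \eqref{eq:sidon}, $\iota$ then has a single orbit on the zeros, which places $X$ in a hyperelliptic component.

Let $Z$ be a finite union of proper invariant subvarieties of $\cH$. By (I4), a member of codimension one has rank $g$ and consists of hyperelliptic surfaces, so it contains no cover in $\cX$. By Lemma~\ref{lem:count}, the covers in $Z$ therefore carry a proportion $O(\ve^2)$ of the weight. If all $\pi$ outside $Z$ had $L(C_\pi)\ge L(\cH)$, we would get $L_\ve(\cH)\ge L(\cH)-O(\ve^2)$, contradicting $\alpha<0$.

So some $C_\pi$ not contained in $Z$ has $L(C_\pi)<L(\cH)$. Letting $Z$ exhaust the proper invariant subvarieties gives a generic sequence with $L(C_k)<L(\cH)$. Since $L(C_k)\to L(\cH)$, a subsequence is strictly increasing.
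\end{proof}

\section{The second-order term}\label{sec:second}

\subsection{Independent occupation numbers}
Put $F(\xi)=1/(1+e^\xi)$. For $x\in\ZZ+\frac12$ let $n_x\in\{0,1\}$ be independent random variables with mean $F(\ve x)$. Almost surely $\{x:n_x=1\}=\{\lambda_i-i+\frac12+m: i\ge1\}$ for a unique partition $\lambda$ and integer $m$. The probability of $(\lambda,m)$ is proportional to $q^{|\lambda|+m^2/2}$, so we may compute $\la\,\cdot\,\ra$ in this model. Hooks correspond to pairs of an occupied site and a lower empty site, so
$$T=\sum_{x>x'}\frac{n_x(1-n_{x'})}{(x-x')^2}.$$

From now on define the $p_s$ by $\sum_x n_xe^{ux}=u^{-1}+\sum p_su^s/s!$. Thus $p_s$ is $\sum_x x^s(n_x-1_{x<0})$ plus a constant, which vanishes for even $s$. The shift by $m$ multiplies this series by $e^{um}$ and replaces $R(z)$ by $R(z-m)$. Consequently \eqref{eq:h} still computes $h_\ell(\lambda)$, and $p_s(\lambda)$ is a polynomial of weight $s+1$ in the new variables.

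Let $\xi,\tilde\xi$ be independent random variables with density $-F'$. Their moments $M_k=\EE\xi^k$ vanish for odd $k$, and
\begin{equation}\label{eq:moments}
M_k=2\,k!\,(1-2^{1-k})\zeta(k)=2\,k!\,(1+O(2^{-k}))\le 2\,k!\qquad(k\text{ even}).
\end{equation}
We regard expectations of polynomials in $\xi,\tilde\xi$ as polynomials in $M_1,M_2,\dots$. Following \cite{CMSZ}, let $\partial_2$ be the derivation with $\partial_2M_k=k(k-1)M_{k-2}$. It is applied before the values \eqref{eq:moments} are substituted.

Below, the $t_i$ are commuting variables with $t_i^2=0$, and $[t]$ extracts the coefficient of their product. If $V$ is a polynomial with nilpotent coefficients, then $y-V(y)=\xi$ has a unique polynomial solution $y=y(\xi)$. Lagrange inversion gives, for polynomials $f$,
\begin{equation}\label{eq:lagrange}
f(y)\,y'(\xi)=\sum_{r\ge0}\frac{1}{r!}\partial_\xi^r\bigl(f(\xi)V(\xi)^r\bigr),\qquad
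\frac{y^{s+1}}{s+1}=\sum_{r\ge0}\frac1{r!}\partial_\xi^{r-1}\bigl(\xi^sV(\xi)^r\bigr).
\end{equation}
Here $\partial_\xi^{-1}\xi^s=\xi^{s+1}/(s+1)$. We abbreviate $\tilde y=y(\tilde\xi)$ and
$$\Psi(V)=\EE\log\frac{y-\tilde y}{\xi-\tilde\xi}.$$

For a list $B=(s_1,\dots,s_r)$ with $r\ge1$, put $\sigma_B=\sum s_i$ and $\deg B=\sigma_B-r+2$, and let
$$w(B)=\EE\,\partial_\xi^{r-2}\xi^{\sigma_B}=\sigma_B!\,\frac{M_{\deg B}}{(\deg B)!},\qquad \beta(B)=-\frac12[t]\,\Psi\Bigl(\sum_i t_iy^{s_i}\Bigr).$$
We set $w(B)=0$ if $\deg B<0$. Both $w(B)$ and $\partial_2w(B)$ lie between $0$ and $2\sigma_B!$.

\begin{lemma}\label{lem:blocks}
As $\ve\to0^+$,
\begin{align*}
\la p_{s_1}|\cdots|p_{s_r}\ra&=\ve^{-\sigma_B-1}\bigl(w(B)+O(\ve^2)\bigr),\\
\la T|p_{s_1}|\cdots|p_{s_r}\ra&=\ve^{-\sigma_B-1}\bigl(\zeta(2)\,\partial_2w(B)+\beta(B)\,\ve+O(\ve^2)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The $r$-th cumulant of $n_x$ is $(-1)^{r-1}F^{(r-1)}(\ve x)$. For $r\ge2$ the first formula follows from independence, Poisson summation and integration by parts. For $r=1$ it follows from the Euler--Maclaurin formula if $s_1$ is odd, and both sides vanish by symmetry if $s_1$ is even.

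For the second formula, tilt the measure by $\exp(\sum t_i\ve^{s_i}p_{s_i})$. The $n_x$ stay independent, with mean $\phi(\ve x)$, where $\phi(y)=F(y-V(y))$ and $V(y)=\sum t_iy^{s_i}$. Put
$$a(u)=[t]\int_\RR\phi(y)\bigl(1-\phi(y-u)\bigr)\,dy.$$
We have $a(u)-a(-u)=[t]\int(\phi(y)-\phi(y-u))\,dy=0$, so $a$ is an even Schwartz function. Poisson summation in $x$, uniformly in $k=x-x'$, gives
\begin{align*}
\ve^{\sigma_B+1}\la T|p_{s_1}|\cdots|p_{s_r}\ra&=\sum_{k\ge1}\frac{a(\ve k)}{k^2}+O(\ve^2)\\
&=\zeta(2)a(0)+\ve\int_0^\infty\frac{a(u)-a(0)}{u^2}\,du+O(\ve^2).
\end{align*}
Since $F(1-F)=-F'$, the substitution $y=y(\xi)$ and \eqref{eq:lagrange} give $a(0)=[t]\EE y'(\xi)=\partial_2w(B)$. Integrating by parts twice turns the last integral into
$$-\frac12\int_\RR a''(u)\log|u|\,du=-\frac12[t]\iint\phi'(y)\phi'(\tilde y)\log|y-\tilde y|\,dy\,d\tilde y=\beta(B),$$
by the same substitution. These substitutions are ordinary changes of variable when the monomials in $V$ are smoothly cut off and the $t_i$ are small real numbers. One then differentiates at $t=0$ and removes the cutoff, using the exponential decay of the derivatives of $F$.
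\end{proof}

\subsection{Diagrams}
A \emph{diagram} consists of the following data. For each \emph{vertex} $i\in\{1,\dots,n\}$ we choose a term $p_{s_1}\cdots p_{s_{r_i}}$ of $h_{\ell_i}$ in \eqref{eq:h}. Its factors are the \emph{legs} of $i$, and the indices $s$ are their \emph{exponents}. We then partition the set of all legs into \emph{blocks}, in such a way that the bipartite graph of vertices and blocks, with the legs as edges, is connected.

The first Betti number $j$ of this graph is the number of \emph{loops}. Counting legs gives
\begin{equation}\label{eq:euler}
\sum_B(\sigma_B+1)=S+1-j,\qquad\sum_B\deg B=2g-2j.
\end{equation}
Let $\Phi_j$ be the sum, over all diagrams with $j$ loops, of
$$\prod_i\frac{(-\ell_i)^{r_i-1}}{r_i!}\prod_Bw(B).$$

Trees can be summed by Lagrange inversion. Put $H=\sum_it_ih_{\ell_i}$. Let $P_s$ be the generating polynomial in the $t_i$ of the trees on subsets of the vertices having one additional external leg of exponent $s$. In the rest of this section we substitute $p_s=P_s$ in $R$ and in the derivatives of $H$. Let $(\cdot)_+$ and $(\cdot)_-$ denote the polynomial part and the remaining part of a Laurent series in $1/z$. Put
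$$V(z)=\sum_sz^s\frac{\partial H}{\partial p_s}=\Bigl(\sum_it_ie^{\ell_iR}\Bigr)_+,\qquad A=1-V',\qquad Q=\sum_i\ell_it_ie^{\ell_iR},$$
and let $y=y(\xi)$ solve $y-V(y)=\xi$. Cutting a tree at the block of its external leg and using \eqref{eq:lagrange} gives $P_s=\EE y^{s+1}/(s+1)$. Hence
\begin{equation}\label{eq:R}
R'(z)=\EE\frac1{z-y},\qquad V'=(QR')_+,\qquad y'(\xi)=\frac1{A(y)}.
\end{equation}

\begin{prop}\label{prop:expansion}
For every $\mu$,
\begin{align*}
\ell_1\cdots\ell_n\,N&=\ve^{-S-1}\bigl(\Phi_0+\Phi_1\ve+O(\ve^2)\bigr),\\
\ell_1\cdots\ell_n\,W&=\ve^{-S-1}\Bigl(\zeta(2)\partial_2\Phi_0+\Bigl(\zeta(2)\partial_2\Phi_1-\frac{\partial_2\Phi_0}{2S}\Bigr)\ve+O(\ve^2)\Bigr).
\end{align*}
Moreover $\partial_2\Phi_0=[t]\,\EE A(y)^{-1}$.
\end{prop}

\begin{proof}
By the Leonov--Shiryaev formula \cite{LS}, a joint cumulant of products is the sum, over the connecting partitions of the factors, of the products of the cumulants of the blocks. Apply this to \eqref{eq:char}, treating $T$ as a single factor. By Lemma~\ref{lem:blocks}, monomials of total weight $k$ contribute $O(\ve^{-(k-n+1)})$. So replacing $\ell f_\ell$ by $h_\ell$ causes an error $O(\ve^{-S+1})$.

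By \eqref{eq:euler} we obtain the two expansions, with $-\partial_2\Phi_0/(2S)$ replaced by the sum over trees with one marked block, in which $w$ is replaced by $\beta$. Cutting at the marked block shows that this sum equals $-\frac12[t]\Psi(V)$. In the same way $\partial_2\Phi_0=[t]\EE y'(\xi)=[t]\EE A(y)^{-1}$. It remains to prove that $S\,[t]\Psi(V)=[t]\EE A(y)^{-1}$.

Let a dot denote the derivation $\sum\ell_it_i\partial/\partial t_i$, so that $[t]\dot\Psi=S\,[t]\Psi$. Write $\dot y=v(y)$ for a polynomial $v$, and put $U=1+\dot R$. By \eqref{eq:R},
$$U=1-\EE\frac{v(y)}{z-y}=1-(vR')_-.$$
Differentiating $y-V(y)=\xi$ gives $Av=\dot V=(QU)_+$. Multiplying by $R'=O(z^{-1})$, we get
$$A\,vR'=QR'\,U+O(z^{-2}).$$
Now substitute $vR'=1+(vR')_+-U$ and $QR'=1-A+O(z^{-1})$. The terms $AU$ cancel, leaving
$$A\bigl(1+(vR')_+\bigr)=1+O(z^{-1}).$$
The left side is a polynomial, so $(vR')_+=A^{-1}-1$. Therefore
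$$\dot\Psi=\EE\frac{v(y)-v(\tilde y)}{y-\tilde y}=\Res v(R')^2=\Res\,(vR')_+R'=\EE A(y)^{-1}-1.\qedhere$$
\end{proof}

The one-loop term has a closed form too. We need it only in Section~\ref{sec:low}.

\begin{prop}\label{prop:loop}
We have $\displaystyle\Phi_1=-\frac12[t]\Res\Bigl(\frac{R''}{R'}\log A\Bigr)$.
\end{prop}

\begin{proof}
A diagram with one loop is a cycle with trees attached. A vertex on the cycle contributes the matrix $(\partial^2H/\partial p_s\partial p_{s'})$. By \eqref{eq:lagrange}, a block on the cycle contributes the matrix $(\EE\,y^{s+s'}A(y)^{-1})$. Hence
$$\Phi_1=[t]\sum_{k\ge1}\frac{\operatorname{tr}(A^{-1}\cK)^k}{2k}=-\frac12[t]\log\det(1-A^{-1}\cK),\qquad \cK v=-\Bigl(Q\,\EE\frac{v(y)}{z-y}\Bigr)_+.$$

We claim that $\log\det(1-A^{-1}\cK)=\Res\bigl((R''/R')\log A\bigr)$. This is a polynomial identity in the $t_i$ and the moments of $y$. So we may assume that $y$ takes finitely many real values $y_1,\dots,y_k$, and let the operators act on functions on this set.

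Then $R'$ has $k-1$ simple zeros $\theta$, and the functions $1$ and $v_\theta=1/(y-\theta)$ form a basis. We have $\EE\,v_\theta(y)/(z-y)=R'(z)/(z-\theta)$. By \eqref{eq:R} this gives $\cK v_\theta=(A(y)-A(\theta))v_\theta$, and similarly $\cK1=A(y)-1$. Thus $A-\cK$ has eigenvalues $1$ and $A(\theta)$, and
$$\det(1-A^{-1}\cK)=\prod_\theta A(\theta)\Big/\prod_iA(y_i).$$
The claim follows from $R''/R'=\sum_\theta(z-\theta)^{-1}-\sum_i(z-y_i)^{-1}$.
\end{proof}

\section{Large genus}\label{sec:large}

In this section the implied constants in estimates involving $S$ or $g$ do not depend on $\mu$.

\subsection{Diagrams without a large block}
Call a diagram \emph{admissible} if every block with $\sigma_B=0$ has exactly two legs. The other diagrams contribute zero to $\Phi_j$ and $\partial_2\Phi_j$. The \emph{excess} of a diagram is $\sum_B\sigma_B-\max_B\sigma_B$. For a constant $K\ge1$, its \emph{mass} is
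$$\prod_i\frac{\ell_i^{r_i-1}}{r_i!}\prod_B(K\sigma_B!).$$

\begin{lemma}\label{lem:mass}
Fix $K$ and an integer $\theta\ge0$. The admissible diagrams with at most one loop and excess at least $\theta$ have total mass $O(S^{3-\theta/4}S!)$. Moreover, an admissible diagram with at most one loop and excess $\eta$ has a block with $\sigma_B\ge S-4\eta-5$.
\end{lemma}

\begin{proof}
Root the diagram at a block $B_0$ with maximal $\sigma$. If there is a loop, declare one of its legs \emph{extra}, so that the other legs form a rooted tree. Number the remaining blocks $B_1,\dots,B_k$, which can be done in $k!$ ways. Write $\sigma_a=\sigma_{B_a}$ and $M=\sum_{a\ge0}\sigma_a=S-k-j$. Let $k_+$ be the number of $a\ge1$ with $\sigma_a>0$.

We first bound $k$. All but at most one of the $k-k_+$ non-root blocks with $\sigma_a=0$ have a child vertex, attached by a leg of exponent $0$. At most one of these vertices carries the extra leg. Since $\ell_i\ge2$, each of the others has either two child blocks or a child block with $\sigma_a>0$. Hence $k+k_+\ge2(k-k_+-2)$, that is,
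\begin{equation}\label{eq:k}
k\le3k_++4.
\end{equation}
As $k_+$ is at most the excess, the second claim follows. As $k_+\le M$, we also get $M\ge S/5$ for $S\ge25$.

Now fix $k$ and $\sigma_0,\dots,\sigma_k$. The legs of a vertex are distinguished by their roles in the rooted tree, so their orderings cancel the factor $1/r_i!$. Each leg of $i$ other than the one to its parent carries a factor $\ell_i$. The diagram is determined by the following choices.
\begin{itemize}
\item The parent vertex of each $B_a$ with $a\ge1$, and the exponent of the connecting leg. With the factors $\ell_i$, this gives at most $S^k\prod_{a\ge1}(\sigma_a+1)$.
\item The vertex, block and exponent of the extra leg. This gives at most $S^2(k+1)$.
\item The parent blocks of the at most $k+1$ vertices having more than one leg. This gives at most $(k+1)^{k+1}$.
\item The parent blocks of the other vertices, whose single legs have exponent $\ell_i\ge2$. The number of choices is the coefficient of a monomial $\prod z_a^{\sigma_a'}$, with $\sigma'_a\le\sigma_a$, in $\prod_i\sum_az_a^{\ell_i}$. This product is at most $1$ at $z_a=(\sigma_a/M)^{1/2}$, so the coefficient is at most $\prod_a(M/\sigma_a)^{\sigma_a/2}$.
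\end{itemize}
We use the inequalities $\sigma!\le e(\sigma+1)^{1/2}(\sigma/e)^\sigma$ and $(M/e)^M\le M!\le S!\,(e/S)^k$. After dividing by $k!$, the mass for the given $k$ and $\sigma_a$ is at most
$$K_1^{k+1}S^3S!\prod_{a\ge1}(\sigma_a+1)^{3/2}(\sigma_a/M)^{\sigma_a/2},$$
where $K_1$ depends only on $K$.

For $a\ge1$ we have $\sigma_a/M\le\min(\frac12,5\sigma_a/S)$. If the excess is at least $\theta$, then $1\le S^{-\theta/4}\prod_{a\ge1}S^{\min(\sigma_a,\theta)/4}$. Sum over $k$ subject to \eqref{eq:k}, over the positions of the zero $\sigma_a$, and over the values of the others. The total mass is then at most $K_2S^{3-\theta/4}S!\sum_{k_+\ge0}(K_2\delta_S)^{k_+}$, where
$$\delta_S=\sum_{\sigma\ge1}(\sigma+1)^{3/2}S^{\min(\sigma,\theta)/4}\min\bigl(\tfrac12,5\sigma/S\bigr)^{\sigma/2}.$$
Splitting this sum at $\sigma=S^{1/4}$ shows that $\delta_S\to0$ as $S\to\infty$.
\end{proof}

\subsection{The full stratum}
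Put $p=M_2/2$, so that $p$ has the value $\zeta(2)$ and $\partial_2p=1$. Let
$$S_2=\sum_i\ell_i^2,\qquad \Pi=1-\frac p{S-1}+\frac{p^2}{2S^2},\qquad\Gamma=-\frac{S_2}{2S}+\frac S{2(S-1)}.$$
Note that $\Gamma=O(S)$.

\begin{prop}\label{prop:asy}
Uniformly in $\mu$,
\begin{align*}
\frac{\Phi_0}{2S!}&=\Pi+O(S^{-3}),&\frac{\partial_2\Phi_0}{2S!}&=(1+\partial_2)\Pi+O(S^{-3}),\\
\frac{\Phi_1}{2S!}&=\Gamma\,\Pi+O(S^{-2}),&\frac{\partial_2\Phi_1}{2S!}&=\Gamma\,(1+\partial_2)\Pi+O(S^{-2}).
\end{align*}
\end{prop}

\begin{proof}
We may assume that $S$ is large. A diagram has at most $S+1$ blocks. By Lemma~\ref{lem:mass} with $K=2$ and $\theta=28$, the diagrams without a block satisfying $\sigma_B\ge S-115$ contribute $O(S^{-3}S!)$ to $\Phi_j$ and $\partial_2\Phi_j$ for $j=0,1$.

In the other diagrams this block is unique. We call it the \emph{root} and write $\sigma_0$ for its $\sigma_B$. By \eqref{eq:euler} its degree is $2g-O(1)$, and it is even whenever the diagram contributes. By \eqref{eq:moments}, both $w$ and $\partial_2w$ of the root equal $2\sigma_0!\,(1+O(4^{-g}))$. Let $\Phi_j^*$ be the sum over these diagrams with the constant $2\sigma_0!$ in place of the weight of the root. Lemma~\ref{lem:mass} with $\theta=0$ gives
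$$\Phi_j=\Phi_j^*+O(S^{-3}S!),\qquad\partial_2\Phi_j=(1+\partial_2)\Phi_j^*+O(S^{-3}S!).$$
All estimates below are estimates for the coefficients of polynomials in boundedly many $M_k$. They therefore hold equally after applying $\partial_2$.

Delete the root and the vertices adjacent to it. The remainder splits into connected \emph{clusters}, which are joined to the deleted vertices by \emph{external legs}. For $j=0$, every deleted vertex has one leg in the root, and every cluster is a tree with one external leg. For $j=1$ there is exactly one exception, of one of three kinds:
\begin{enumerate}
\item[(a)] one cluster has a loop;
\item[(b)] one vertex has two legs in the root;
\item[(c)] one cluster has two external legs.
\end{enumerate}

Consider the clusters with vertex set $I$, a given number of loops, and $k\in\{1,2\}$ external legs of given exponents $s$. Define their \emph{order} as
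$$o=\sum s+\sum_{i\in I}(\ell_i-1).$$
Each of them lowers $\sigma_0$ by $o+k+|I|$, so we may sum over them first. Only boundedly many types occur. There are at most $S^{|I|}$ choices of $I$, and attaching an external leg contributes at most $\sum\ell_i=S$. Hence diagrams with clusters of prescribed types and total order $o$ contribute $O(S^{-o}S!)$. In case (b) there is a further factor $O(S_2/S)=O(S)$.

A cluster sum is homogeneous of degree $o+2-k$ minus twice the number of loops, where $M_i$ has degree $i$. It thus vanishes unless $o\equiv k\pmod2$. The cluster sums of smallest order are the following.
\begin{itemize}
\item For $k=1$ and $o=1$ there is the single leg $p_1$, of value $p$.
\item For $k=1$ and $o=1$ there is also the external leg $p_0$ with one vertex $h_2=p_2-2p_0p_1+\frac23p_0^3$. The trees sum to $M_2-2p=0$, and the one-loop diagrams sum to $-2+2=0$.
\item For $k=2$ and $o=0$ there is the block $(p_0,p_0)$, of value $1$.
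\end{itemize}
Within the stated errors, case (a) can therefore be dropped. For $j=0$ and in case (b) we keep at most two clusters $p_1$. In case (c) we keep the cluster $(p_0,p_0)$ and at most one cluster $p_1$.

Record the exponents of the legs in the root by a variable $y$, so that the root replaces $y^\sigma$ by $2\sigma!$. By \eqref{eq:h}, a vertex with one leg in the root contributes
$$F_i(y)=\bigl(y^{\ell_i}\exp(-\ell_ip_0/y-\ell_ip_1/y^2)\bigr)_+,$$
and a vertex with two legs in the root contributes $-\frac12\ell_iF_i'(y)$. At $p_0=0$, $p_1=p$, the terms we keep are
\begin{align*}
\prod F_i&=y^S-Sp\,y^{S-2}+\bigl(\tfrac12S^2+O(S)\bigr)p^2y^{S-4}+\cdots,\\
-\frac12\sum_i\ell_iF_i'\prod_{l\ne i}F_l&=-\frac{S_2}2\Bigl(y^{S-1}-(S-2)p\,y^{S-3}+\bigl(\tfrac12S^2+O(S)\bigr)p^2y^{S-5}+\cdots\Bigr),\\
\frac12\frac{\partial^2}{\partial p_0^2}\prod F_i&=\tfrac12S^2y^{S-2}-\bigl(\tfrac12S^3+O(S^2)\bigr)p\,y^{S-4}+\cdots.
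\end{align*}
The error terms absorb the effect of taking polynomial parts, which concerns only vertices with $\ell_i\le3$. Replace $y^\sigma$ by $2\sigma!$ and divide by $2S!$. The three lines become
$$\Pi+O(S^{-3}),\qquad-\frac{S_2}{2S}\bigl(\Pi+O(S^{-3})\bigr),\qquad\frac S{2(S-1)}\Pi+O(S^{-2}).$$
The first is $\Phi_0^*/2S!$ and the other two add up to $\Phi_1^*/2S!$, within the stated errors.
\end{proof}

\subsection{Spin and hyperelliptic components}
Let $N^\hyp$ and $W^\hyp$ be the series of the hyperelliptic component, when there is one.

\begin{lemma}\label{lem:small}
After multiplication by $\ell_1\cdots\ell_n$, each of $N^\pm$, $W^\pm$, $N^\hyp$, $W^\hyp$ has an expansion $\ve^{-S-1}(a_0+a_1\ve+O(\ve^2))$ with $a_0,a_1=O(2^{-g}S^5S!)$.
\end{lemma}

\begin{proof}
For $\la\,\cdot\,\ra'$ the multiplicities of the parts are independent. Put $D=-d/d\ve$ and $G_k=\frac12\zeta(1-k)+\sum_{a,b\ge1}a^{k-1}q^{ab}$. For positive odd $s_i$ with sum $\sigma$ one gets (see \cite[Section 2.1]{vIS})
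\begin{equation}\label{eq:spinblocks}
\begin{aligned}
\la\bp_{s_1}|\cdots|\bp_{s_r}\ra'&=-D^{r-1}G_{\sigma-r+2},\\
\la\bp_{-1}|\bp_{s_1}|\cdots|\bp_{s_r}\ra'&=\begin{cases}-D^rG_{\sigma-r}&\text{if }\sigma>r,\\-D^{r-1}(G_2+\frac1{24})&\text{if }\sigma=r.\end{cases}
\end{aligned}
\end{equation}
Up to exponentially small terms, $G_k=(k-1)!\,\zeta(k)\ve^{-k}-\delta_{k,2}/(2\ve)$. So all these cumulants have the form $\ve^{-\sigma-1}(w_0+w_1\ve+O(\ve^2))$ with $|w_0|,|w_1|\le2\sigma!$.

Expand \eqref{eq:spinchar} as in Proposition~\ref{prop:expansion}. The two leading coefficients are $2^{1-g}$ times sums over admissible diagrams with at most one loop and at most two marked blocks. The vertex factor is now $(-2\ell_i)^{r_i-1}/r_i!$, which costs at most a factor $2$ per block. Lemma~\ref{lem:mass} with $K=4$ and $\theta=0$ proves the claim for $N^\pm$ and $W^\pm$.

For the hyperelliptic component, place the branch points on the real axis. The hyperelliptic involution $\iota$ preserves each horizontal cylinder. Otherwise a core curve would separate the quotient sphere into two parts, each containing the single image of the zeros.

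The gluing pattern is thus given by a permutation of the $S$ horizontal saddle connections, whose $k$ cycles are the bottoms of the cylinders, by the action of $\iota$ on them, and by a labelling of the zeros. Counted with inverse automorphism weights, the number of patterns is at most twice the number of involutions of $S$ letters, hence at most $2^{S+1}S^{S/2}$. Let $m$ be the number of $\iota$-orbits of saddle connections. Connectedness gives $m+k\le S+1$.

For a fixed pattern, the $m$ lengths $u_l$ range independently over progressions $b_l+\ZZ_{\ge0}$ with $0<b_l\le1$. A cylinder of width $v_i(u)$ has $v_i(u)$ possible twists and any positive integer height. The pattern therefore contributes
$$\ve^{-k}\sum_uf(\ve u),\qquad f(u)=\prod_{i=1}^k\frac{v_i(u)}{e^{v_i(u)}-1}\le e^{-(u_1+\dots+u_m)/2}.$$
The function $f$ is smooth on the closed orthant, with exponentially decaying derivatives. By the Euler--Maclaurin formula the contribution is
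$$\ve^{-k-m}\Bigl(\int f+\ve\sum_l\bigl(\tfrac12-b_l\bigr)\int_{u_l=0}f+O(\ve^2)\Bigr),$$
and each integral is at most $2^S$. So the two coefficients of $N^\hyp$ are $O(S4^SS^{S/2})$, which is much smaller than required. Finally, the hyperelliptic component is non-varying, so Lemma~\ref{lem:average} gives $W^\hyp=c\,N^\hyp$ with $0\le c\le g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
A hyperelliptic component has $\alpha=0$. Otherwise $N_\cH$ is $N$ or $\frac12(N\pm N^\pm)$, possibly minus $N^\hyp$, and likewise for $W_\cH$. By Proposition~\ref{prop:expansion} and Lemma~\ref{lem:small} both series have two-term expansions. The leading coefficient of $N_\cH$ is positive by Lemma~\ref{lem:count}. Lemma~\ref{lem:average} and Proposition~\ref{prop:criterion} now give the expansion of $L_\ve(\cH)$.

For the full stratum, the coefficient of $\ve$ in $W/N$ is
$$\zeta(2)\,\frac{\Phi_0\,\partial_2\Phi_1-\Phi_1\,\partial_2\Phi_0}{\Phi_0^2}-\frac1{2S}\,\frac{\partial_2\Phi_0}{\Phi_0}.$$
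By Proposition~\ref{prop:asy} the main terms in the first numerator cancel, and the first summand is $O(S^{-2})$. The second is $-1/(2S)+O(S^{-2})$. By Lemma~\ref{lem:small}, passing from the stratum to $\cH$ changes the coefficient by $O(2^{-g}S^6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:alpha} there is a $g_0$ such that $\alpha(\cH)<0$ for all non-hyperelliptic components of genus $g\ge g_0$. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{Genus three and four}\label{sec:low}

By \cite{CM,YZ}, the varying components of genus three and four are the connected strata $(1^4)$, $(4,1,1)$, $(3,1^3)$, $(2,2,1,1)$, $(2,1^4)$, $(1^6)$ and the even component of $(2,2,2)$.

Write $N_0,N_1$ and $W_0,W_1$ for the two leading coefficients of $\ell_1\cdots\ell_nN_\cH$ and $\ell_1\cdots\ell_nW_\cH$, and put $\rho=W_1/N_1$. Then
$$\alpha(\cH)=\frac{N_1}{N_0}\bigl(\rho-c(\cH)\bigr).$$
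So it suffices to check that $N_1<0$ and $\rho>c(\cH)$.

\subsection{The connected strata}
Put $\tau_\ell=\sum_{\ell_i=\ell}t_i$ and $Y_k=\EE y^k$. We set the odd $M_k$ to zero and abbreviate
$$[a,b,c]=aM_6+bM_4M_2+cM_2^3.$$
We have $Y_1=\EE V(y)=\Res VR'=0$, and
$$V(z)=\sum_\ell\tau_\ell\Bigl(z^\ell\exp\Bigl(-\ell\sum_{k\ge2}\frac{Y_k}{kz^k}\Bigr)\Bigr)_+.$$
Solving $M_k=\EE(y-V(y))^k$ up to degree six in the moments gives
\begin{align*}
Y_2&=M_2+5(M_4-M_2^2)\tau_2^2+(2M_4-3M_2^2)\tau_3+[42,-90,48]\tau_2^4+[56,-140,84]\tau_2^2\tau_3\\
&\qquad+[7,-21,\tfrac{63}4]\tau_3^2+[14,-42,28]\tau_2\tau_4+[2,-\tfrac{15}2,\tfrac{25}4]\tau_5,\\
Y_3&=3(M_4-M_2^2)\tau_2+[28,-60,32]\tau_2^3+[21,-\tfrac{105}2,\tfrac{63}2]\tau_2\tau_3+[3,-9,6]\tau_4,\\
Y_4&=M_4+[14,-20,6]\tau_2^2+[4,-6,0]\tau_3,\qquad Y_5=[5,-5,0]\tau_2,\qquad Y_6=M_6.
\end{align*}
By Proposition~\ref{prop:expansion}, $\partial_2\Phi_0$ is obtained from $1/A(z)$ by replacing $z^k$ with $Y_k$ and applying $[t]$. By Proposition~\ref{prop:loop}, $\Phi_1$ is obtained in the same way from $\frac12\log A(z)$ by replacing $1,z,\dots,z^6$ with
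$$1,\quad0,\quad2Y_2,\quad3Y_3,\quad4Y_4-2Y_2^2,\quad5Y_5-5Y_2Y_3,\quad6Y_6-6Y_2Y_4-3Y_3^2+2Y_2^3.$$
The results are in Table~\ref{tab}. To evaluate
$$\rho=\frac{\zeta(2)\partial_2\Phi_1-\partial_2\Phi_0/(2S)}{\Phi_1}$$
we use $M_2=2p$, $M_4=\frac{84}5p^2$ and $M_6=\frac{2232}7p^3$ with $p=\zeta(2)$. The values of $c$ are taken from \cite[Sections 5 and 6]{CM}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
$\begin{array}{|c|c|c|c|c|}
\hline
\mu&\partial_2\Phi_0&-\Phi_1&\rho&c\\\hline
(1^4)&1440M_4-1056M_2^2&720M_4-624M_2^2&\frac{141}{100}=1.410&\frac{39}{28}\approx1.393\\
(4,1,1)&\frac12[882,-1935,1035]&\frac14[2562,-5795,3225]&\frac{11509}{8100}\approx1.421&\frac{1559}{1100}\approx1.417\\
(3,1^3)&320[14,-27,13]&32[133,-279,146]&\frac{3875}{2672}\approx1.450&\frac{715}{496}\approx1.442\\
(2,2,1,1)&10[448,-843,405]&\frac12[7504,-16167,8703]&\frac{32285}{22212}\approx1.453&\frac{6815}{4716}\approx1.445\\
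(2,1^4)&24[2079,-3575,1584]&12[2709,-5365,2688]&\frac{905}{612}\approx1.479&\frac{263}{180}\approx1.461\\
(1^6)&720[840,-1320,544]&120[2520,-4680,2224]&\frac{7801}{5188}\approx1.504&\frac{2225}{1508}\approx1.475\\\hline
(2,2,2)&[441,-918,486]&\frac12[945,-2268,1377]&&\\\hline
\end{array}$
\medskip
\caption{Second-order terms in genus three and four}\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:low}, connected strata]
In each of the first six rows of Table~\ref{tab} we have $\Phi_1<0$ and $\rho>c$. Hence $\alpha<0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

For example, the principal stratum in genus three has $\alpha=-27/(392\pi^2)$.

\subsection{The even component of $\Omega\cM_4(2,2,2)$}

\begin{proof}[Proof of Theorem~\ref{thm:low}, remaining case]
All decimals in this proof, apart from the two marked as approximate, are exact. The last row of Table~\ref{tab} gives, for the full stratum,
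$$W_0=113659.2\,p^4,\qquad N_1=-118065.6\,p^3,\qquad W_1=-168444\,p^3.$$
Expanding \eqref{eq:spinchar} with $\mathbf h_3=\bp_3-3\bp_1^2$ and \eqref{eq:spinblocks} gives
\begin{align*}
27N^\pm&=\ve^{-10}\bigl(-10672.56\,p^4+22550.4\,p^3\ve+O(\ve^2)\bigr),\\
27W^\pm&=\ve^{-10}\bigl(-6868.8\,p^4+19044\,p^3\ve+O(\ve^2)\bigr).
\end{align*}
The odd component is non-varying with $c=\frac43$ \cite{CM}. It has $W_0=60264\,p^4$, hence $N_0=45198\,p^4$. As a check, it has $\rho=93744/70308=\frac43$, as it must.

The even component therefore has
$$N_0=34525.44\,p^4,\quad W_0=53395.2\,p^4,\quad N_1=-47757.6\,p^3,\quad W_1=-74700\,p^3.$$
Thus $N_1<0$ and
$$\rho=\tfrac{10375}{6633}\approx1.564\ >\ c=\tfrac{515}{333}\approx1.547.$$
(The value $c=116/75$ printed in \cite{CM} differs from ours in the fourth decimal and satisfies the same inequality.) So $\alpha<0$, and Proposition~\ref{prop:criterion} applies.
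\end{proof}

\end{document}
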